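\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{mathtools}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\maxID}{\ensuremath{\mathsf{ID}_{\max}}\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Measure}{\textsc{Measure}\xspace}
\newcommand{\Survey}{\textsc{Survey}\xspace}
\newcommand{\Map}{\textsc{Map}\xspace}
\newcommand{\FindLeaves}{\textsc{FindLeaves}\xspace}
\newcommand{\Announce}{\textsc{Announce}\xspace}
\newcommand{\leader}{\textsf{Leader}\xspace}
\newcommand{\nonleader}{\textsf{Non-Leader}\xspace}

\title{Content-Oblivious Leader Election and Computability in Arbitrary Networks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Distributed algorithms}
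\keywords{Content-oblivious computation, leader election, bridges, chip-firing}

\begin{document}

\maketitle

\begin{abstract}
In \emph{content-oblivious computation}, the nodes of an asynchronous network communicate only by empty messages, called pulses. Frei, Gelles, Ghazy, and Nolin (DISC 2024) showed that pulses suffice to elect a leader on a ring. Later work treated networks without bridges and, given knowledge of the topology, trees. Networks that have both cycles and bridges remained unresolved.

We settle the question for every network. If the nodes have unique IDs and know the unlabeled topology~$G$, then terminating leader election is possible \emph{if and only if} $G$ does not consist of two isomorphic rooted halves joined by a bridge. More generally, we characterize \emph{all} finite tasks that pulses can solve on~$G$. A task is solvable exactly when it has a solution in which every 2-edge-connected component looks only at its own inputs and isomorphic branches of $G$ behave alike. If the nodes know only their number~$n$ and a bound $U\ge 3n/2$ on the IDs, then a leader can be elected in all connected $n$-node networks if and only if $n$ is odd.

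All our algorithms are deterministic and terminate quiescently. They use a single communication primitive, a chip-firing game by which the nodes measure electrical currents in the network to any desired precision.
\end{abstract}

\section{Introduction}
\label{sec:intro}

What can a network compute if its messages say nothing? Censor-Hillel, Cohen, Gelles, and Sela~\cite{CCGS23} made this question precise with their model of \emph{fully defective networks}, in which delays are unbounded and noise erases the content of every message. Algorithms for this model are called \emph{content-oblivious}. Censor-Hillel et al.\ proved that a 2-edge-connected network with a designated leader can still simulate any noiseless algorithm. They also proved that two parties joined by a single channel cannot compute any non-constant function, which suggested that a bridge puts an end to useful computation.

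Frei, Gelles, Ghazy, and Nolin~\cite{FGGN24} showed that the leader can be elected from scratch on oriented rings, and asked how far this extends. Chalopin, Chang, Chen, Di Luna, and Zhou~\cite{CCCDZ25} extended it to all 2-edge-connected networks with a known bound on their size. Chang, Chen, and Zhou~\cite{CCZ26} then discovered that bridges need not prevent an election. Call a graph \emph{symmetric about an edge} $uv$ if removing $uv$ leaves two components, and some isomorphism between them maps $u$ to~$v$. Chang et al.\ proved that such graphs admit no terminating election, whereas every other \emph{tree} admits one if the nodes know its topology. Some such knowledge is unavoidable: no algorithm works on both the 3-node path and the 5-node path~\cite[Thm.~1.6]{CCZ26}.

Thus, two extremes are understood, the one where no edge is a bridge and the one where every edge is. The methods for them do not combine. The first needs a second route around every edge, the second relies on there being none, and a node of a general network does not know which of its edges are bridges.

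In this paper, we show that symmetry about an edge is the \emph{only} obstacle, in all graphs.

\begin{restatable}{theorem}{LEthm}
\label{thm:LE}
Let $G$ be a connected graph whose nodes have unique IDs and know $G$ up to isomorphism. A deterministic terminating content-oblivious leader election algorithm for $G$ exists if and only if $G$ is not symmetric about an edge. If it exists, it can be made quiescently terminating.
\end{restatable}

Without bridges, a leader makes every task solvable. With bridges it does not, so \cref{thm:LE} leaves open what else can be computed. Our main result answers this completely. We call the 2-edge-connected components of $G$ its \emph{islands}. The islands and bridges form a tree, which we root at its center, and the \emph{branch} of an island is the part of $G$ that consists of the island and its descendants. A \emph{strategy} gives each island a rule that computes its outputs from its own inputs. It is \emph{symmetric} if islands with isomorphic branches have the same rule. See \cref{sec:prelim} for the formal definitions.

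\begin{restatable}{theorem}{Taskthm}
\label{thm:tasks}
Let $G$ be a connected graph whose nodes have unique IDs and know $G$ up to isomorphism. For every finite task $\Pi$ on $G$, the following are equivalent.
\begin{enumerate}
\item A symmetric strategy solves $\Pi$.
\item A deterministic, quiescently terminating content-oblivious algorithm solves $\Pi$.
\item A deterministic content-oblivious algorithm solves $\Pi$ with irrevocable outputs, possibly without ever terminating.
\end{enumerate}
\end{restatable}

The first condition is a finite combinatorial one, so solvability is decidable. Informally, an island can learn everything about itself and the exact shape of all that hangs below it. It cannot be guaranteed to learn any input outside itself, nor where its own branch is attached. For instance, all nodes of degree one must follow the same rule, even in networks that can elect a leader.

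On $n$ nodes with largest ID $\maxID$ and input alphabet $I$, the algorithm behind both theorems sends $n^{n+O(1)}+\poly(n,\maxID,\log|I|)$ pulses. The exponential term is the price we pay for assuming nothing about the IDs. If the nodes know a bound $U\ge\maxID$, the cost is $\poly(n,U,\log|I|)$. Leader election thus takes polynomially many pulses under the usual assumption of $O(\log n)$-bit IDs. Such a bound also lets us drop the knowledge of the topology.

\begin{restatable}{theorem}{Oddthm}
\label{thm:odd}
Suppose that the nodes have unique IDs from $[U]$ and know $U$, but not the topology.
\begin{enumerate}
\item In every connected network, each node can learn its entire island, including which of the island's ports lead to bridges.
\item If the nodes also know $n$, they can elect a leader in every connected network in which no bridge has $n/2$ nodes on each side. For odd $n$, this covers all connected networks.
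\item If $n$ is even and $U\ge 3n/2$, no deterministic terminating algorithm elects a leader in all connected $n$-node networks.
\end{enumerate}
The two algorithms are deterministic, terminate quiescently, and send $\poly(U)$ pulses.
\end{restatable}

\subsection{Currents and Termination}

The basic difficulty of the model is that a node cannot tell whether more pulses are on their way. On a cycle, a second route can announce the end of a transmission. Across a bridge, we use a conservation law instead.

We treat pulses as chips in a chip-firing game. Some nodes start with a large supply of chips and others with a large debt, and the total supply exceeds the total debt only slightly. A node that has fired very often can conclude that all debts have been paid, and hence that only a few chips are in transit anywhere. At this point, the net number of pulses that crossed each edge approximates an electrical current. Thus the nodes can \emph{measure currents}, with guaranteed precision and with termination. Everything else is a matter of choosing circuits.

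A battery drives a current through its own edge exactly if that edge is not a bridge. With bounded IDs, the nodes can therefore take turns testing their edges. With unbounded IDs, different islands have no way to agree on how many turns are needed, so all batteries must be placed at once, and they might cancel. We place them so that cancellation would yield a nowhere-zero flow through a bridge, which cannot exist. This exposes the leaves of the tree of islands. A further sequence of measurements, based on the maximum principle, tells their neighbors what hangs behind which port. We then remove these leaves and repeat.

\subsection{Related Work}

Content-oblivious algorithms go back to a BFS construction of Censor-Hillel, Gelles, and Haeupler~\cite{CGH19} and to the general compiler of~\cite{CCGS23}. Leader election without any knowledge of the network is possible on oriented rings~\cite{FGGN24}, non-oriented rings~\cite{CCCDZ25}, and Eulerian graphs~\cite{FGGN26}. Cheaper algorithms for election, counting, and simulation appear in~\cite{CCCDZ25b,CCDZ26}. These election and simulation results all concern networks without bridges. For noiseless anonymous networks, the study of which topologies permit which tasks was begun by Angluin~\cite{Angluin80} and developed by Yamashita and Kameda~\cite{YK96}.

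The closest work is that of Chang, Chen, and Zhou~\cite{CCZ26}. The ``only if'' part of \cref{thm:LE} is their Corollary~1.5, and we recover it as a special case of \cref{thm:tasks}. They proved the ``if'' part for trees, where they need no IDs and only $O(n^2)$ pulses. We follow their plan of peeling leaves and comparing the shapes of the last two branches, although we implement it differently. For graphs without bridges, the feasibility of election and of general computation is due to~\cite{CCCDZ25,CCGS23}. Our impossibility proof builds on the idea of withholding pulses from the two-party argument of~\cite{CCGS23}, and on a pigeon-hole argument over IDs as in~\cite{FGGN24}. We use IDs as time slots as in~\cite{CCCDZ25}, and we compose subroutines by fixing the number of pulses per port as in~\cite{FGGN26}.

Chip-firing on graphs was studied by Bj\"orner, Lov\'asz, and Shor~\cite{BLS91}, and \cref{lem:drift} adapts an argument of Tardos~\cite{Tardos88}. Its connection with edge connectivity appears in the work of Baker and Norine~\cite{BN07}. Token processes are known to approximate electrical quantities~\cite{Propp10,BBN18}. What we need in addition is that each node can tell, under adversarial delays, when its own reading is accurate. Pritchard and Thurimella~\cite{PT11} used random circulations to find bridges in noiseless networks, and nowhere-zero flows are due to Tutte~\cite{Tutte54}.

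\subsection{Organization}

\Cref{sec:prelim} defines the model, tasks, and circuits. \Cref{sec:measure} presents the measurement primitive, and \cref{sec:algorithms} builds our algorithms from it. \Cref{sec:lower} proves the matching impossibility result and completes the proofs of the three theorems. \Cref{sec:conclusion} lists open questions, and \cref{sec:anonymous} treats anonymous networks.

\section{Preliminaries}
\label{sec:prelim}

\subparagraph*{Notations.}
We write $[k]=\{1,\dots,k\}$. The network is a simple connected graph with $n\ge2$ nodes. A \emph{port} is a pair $h=(u,e)$ of a node $u$ and an incident edge $e=uv$. We call $v$ the \emph{head} of $h$ and $\bar h=(v,e)$ the \emph{opposite} port. A port \emph{leaves} a node set $A$ if its node is in $A$ and its head is not.

\subparagraph*{The content-oblivious computation model.}
Nodes have distinct positive integer IDs, and each node $v$ numbers its ports arbitrarily by $[\deg v]$. A node acts at the start and whenever a pulse arrives. It sees the port of arrival and may send finitely many pulses on each port. Every pulse is delivered after an arbitrary finite delay. Our algorithms keep delivered pulses in one queue per port until they \emph{consume} them. A pulse that has been sent but not yet consumed is \emph{pending}.

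A node \emph{commits} when it fixes its output irrevocably, and \emph{terminates} when it also stops acting. Termination is \emph{quiescent} if no pulse arrives at a node after it has terminated. To \emph{know $G$} means to hold an unlabeled graph $G$ isomorphic to the network. A node is not told its position in~$G$. Algorithms must be correct for all port numberings, all delays, and, unless a bound $U$ is specified, all assignments of IDs.

\subparagraph*{Islands and branches.}
An \emph{island} of a graph is a connected component of what remains when all bridges are deleted. It may be a single node. A \emph{leaf island} is incident to exactly one bridge. Let $H_0=G$, and obtain $H_{j+1}$ from $H_j$ by deleting all leaf islands of $H_j$. This \emph{peeling} ends either with one island, the \emph{central island}, or with two adjacent islands that are deleted together. We call these one or two islands the \emph{top islands}.

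If $X$ is a leaf island of $H_j$, its port on its only bridge in $H_j$ is its \emph{parent port}. Its \emph{branch} $G_X$ is the side of this bridge in $G$ that contains $X$, with the parent port left dangling. The branch of a central island is $G$ itself. The \emph{children} of $X$ are the islands of $G_X$ adjacent to~$X$. An isomorphism of branches is a graph isomorphism that preserves the parent port, if there is one. It therefore maps the branches of children to branches of children. The \emph{type} of $X$ is the isomorphism class of~$G_X$.

\subparagraph*{Tasks and strategies.}
For a set $X$ of nodes, let $S(X)$ consist of these nodes and all their ports, and let $S=S(V(G))$. A \emph{finite task} on $G$ is a relation $\Pi\subseteq I^S\times O^S$ that is invariant under the automorphisms of $G$, where $I$ and $O$ are finite alphabets. Each node is given the input labels of itself and its ports, and must commit to output labels for them. An algorithm \emph{solves} $\Pi$ if, in every execution on every input $x\in I^S$, all nodes commit and the output $y$ satisfies $(x,y)\in\Pi$. In leader election, $|I|=1$ and exactly one node must output \leader.

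A \emph{strategy} consists of a \emph{rule} $s_X\colon I^{S(X)}\to O^{S(X)}$ for each island $X$. It \emph{solves} $\Pi$ if, for every input $x$, applying all rules to their parts of $x$ gives an output $y$ with $(x,y)\in\Pi$. It is \emph{symmetric} if, whenever $X$ and $Y$ have the same type, some isomorphism $\gamma\colon G_X\to G_Y$ \emph{carries} $s_X$ to $s_Y$. This means that $s_X(x\circ\gamma)=s_Y(x)\circ\gamma$ on $S(X)$ for all $x\in I^{S(Y)}$.

\subparagraph*{Circuits.}
From now on, $N\ge n$ is a number known to all nodes. A \emph{circuit} on a connected subgraph $K$ of the network gives each node $v$ an integer \emph{supply} $b(v)$ and each port $h$ of $K$ a non-negative integer \emph{battery} $\beta(h)$. Unspecified values are zero. The circuit is \emph{balanced} if $\sum_v b(v)=0$. In this case there are a \emph{potential} $\varphi$, unique up to an additive constant, and a unique \emph{current} $i$ such that
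\begin{equation}\label{eq:circuit}
 i(h)=\varphi(u)-\varphi(v)+\beta(h)-\beta(\bar h)\quad\text{for } h=(u,uv),
 \qquad\qquad \sum_{h\text{ at }u} i(h)=b(u).
\end{equation}
Indeed, this is a linear system for $\varphi$ whose matrix is the Laplacian of $K$ and whose right-hand side sums to zero. Since $i(\bar h)=-i(h)$, the currents leaving any set $A$ sum to $b(A)\coloneqq\sum_{v\in A}b(v)$.

Let $i_{w\to v}$ be the current for supply $1$ at $w$ and $-1$ at $v$, with $i_{v\to v}=0$. Let $\chi_h$ be $1$ on~$h$, $-1$ on $\bar h$, and $0$ elsewhere. We use the following standard facts.

\begin{lemma}\label{lem:circuits}
The following hold on $K$.
\begin{enumerate}
\item[(a)] If $f(h)=\psi(u)-\psi(v)$ for all ports $h=(u,uv)$ and some function $\psi$, and $g(u)=\sum_{h\text{ at }u}f(h)$, then $|f(h)|\le\sum_u\max(g(u),0)$ for all $h$.
\item[(b)] If $h$ is not on a bridge, then $|i_{w\to v}(h)|\le1-1/N$ for all nodes $w,v$.
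\item[(c)] A single unit battery at $h$ gives $i=0$ if $h$ is on a bridge, and $i(h)\ge1/N$ otherwise.
\item[(d)] If all supplies are zero, the edges with non-zero current form a union of cycles.
\item[(e)] In a balanced circuit, each non-zero current has absolute value at least $N^{-N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ports leaving a level set $A_\lambda=\{w:\psi(w)\ge\lambda\}$ have positive values of $f$, and these sum to $\sum_{u\in A_\lambda}g(u)$. Every port with a positive value leaves some level set.

(b) Let $\psi$ be the potential, and suppose that $h=(u,uu')$ has current $a>0$. Some path of at most $N-1$ other edges leads from $u$ to $u'$. The potential intervals spanned by its descending edges cover $(\psi(u'),\psi(u)]$, so one of them overlaps this interval in length at least $a/(N-1)$. That edge and $h$ leave a common level set. Hence $a+a/(N-1)\le1$.

(c) For $h=(u,uv)$, the function $\chi_h-i_{u\to v}$ satisfies~\eqref{eq:circuit}. If $uv$ is a bridge, then $i_{u\to v}=\chi_h$. Otherwise, apply~(b).

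(d) The currents leaving any set sum to zero. Hence no cut contains exactly one edge with non-zero current.

(e) Fix $\varphi=0$ at one node. By Cramer's rule and the matrix-tree theorem, all potentials are integer multiples of $1/\kappa$, where $\kappa\le N^{N}$ is the number of spanning trees of $K$.
\end{proof}

\section{Measuring Currents With Pulses}
\label{sec:measure}

Consider a circuit on a connected subgraph $K$ with at least one edge. Each node of $K$ knows its ports in $K$, its supply, and its batteries. All of them know a precision $\eps\in(0,1]$ and an integer $B\ge1$ that bounds all $|b(v)|$ and $\beta(h)$. In this section, ports and degrees refer to~$K$. The counters $\sigma(h)$ and $\rho(h)$ hold the numbers of pulses sent and consumed at port $h$ during the current call.

In \cref{alg:measure}, a node $v$ of degree $d(v)$ keeps track of its \emph{balance}
\[
 c(v)=M\,b(v)+d(v)+\sum_{h\text{ at }v}\bigl(\rho(h)-\sigma(h)\bigr),
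\]
where $M$ is a scaling factor. Whenever it can afford to, it \emph{fires}, sending one pulse to each neighbor. It takes its readings at its $T$-th firing. Much later it \emph{closes}, which means that it leaves the loop and pads all its ports to a fixed count.

\begin{algorithm}[ht]
\caption{\Measure for Node $v$, With Parameters $N,B,\eps$}\label{alg:measure}
\begin{algorithmic}[1]
\State $M\gets\lceil 2N^2/\eps\rceil$; \ $T\gets4N^3MB$; \ $k(v)\gets0$
\State send $M\beta(h)$ pulses on each port $h$ \label{line:battery}
\While{$k(v)<2T$ \textbf{and} $\rho(h)<3T$ for all ports $h$}
  \If{$c(v)\ge d(v)$}
    \State send one pulse on each port; \ $k(v)\gets k(v)+1$ \Comment{Fire}
    \If{$k(v)=T$}
      \State $\tilde\imath(h)\gets(\sigma(h)-\rho(h))/M$ for each port $h$ \Comment{Take the readings}
    \EndIf
  \Else
    \State wait for a pulse on any port and consume it
  \EndIf
\EndWhile
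\State on each port $h$, send pulses until $\sigma(h)=3T$ \Comment{Close}
\State on each port $h$, consume pulses until $\rho(h)=3T$
\State \textbf{return} $\tilde\imath$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:measure}
If $\sum_v b(v)\ge0$, then every node completes \Measure, having sent and consumed exactly $3T=O(N^5B/\eps)$ pulses on each port. If the circuit is balanced, then moreover $|\tilde\imath(h)-i(h)|<\eps$ for all ports $h$.
\end{proposition}

A node that starts late is indistinguishable from one whose pulses are slow. We may therefore assume that all nodes execute \cref{line:battery} at time zero. Let $\pi(u)$ be the number of pulses pending towards $u$, and let $\nu(h)=\sigma(h)-\sigma(\bar h)$ be the net number of pulses sent through~$h$. Until the first node closes, the definitions give
\begin{align}
 \nu(h)&=k(u)-k(v)+M\bigl(\beta(h)-\beta(\bar h)\bigr)\qquad\text{for }h=(u,uv),\label{eq:net}\\
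 \sum_{h\text{ at }u}\nu(h)&=M\,b(u)+d(u)-c(u)-\pi(u).\label{eq:div}
\end{align}
Summing \eqref{eq:div} over all nodes yields the conservation law
\begin{equation}\label{eq:conservation}
 \sum_u\bigl(c(u)+\pi(u)\bigr)=M\sum_u b(u)+\sum_u d(u).
\end{equation}
We first show that no node gets far ahead of another.

\begin{lemma}\label{lem:drift}
Until the first node closes, $|k(u)-k(v)|<T$ for all nodes $u,v$.
\end{lemma}
\begin{proof}
After \cref{line:battery}, each balance is at least $-NMB$. This remains true, since consuming a pulse raises the balance and firing leaves it non-negative.

Let $u,v$ be adjacent with $k(u)>k(v)$, and let $A=\{w:k(w)\ge k(u)\}$. Summing \eqref{eq:div} over $A$ shows that the values $\nu(h)$ of the ports leaving $A$ sum to at most $N(MB+N+NMB)$. There are fewer than $N^2$ such ports. For each of them, the difference of firing counts in \eqref{eq:net} is positive and the battery term is at least $-MB$. Hence
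\[
 k(u)-k(v)\le N(MB+N+NMB)+N^2MB\le4N^2MB.
\]
The claim follows because any two nodes are joined by a path of fewer than $N$ edges.
\end{proof}

\begin{proof}[Proof of \cref{prop:measure}]
Before closing, a node sends at most $MB+2T<3T$ pulses per port. So the execution is finite. At its end, each node that is still in the loop has $c(v)<d(v)$ and $\pi(v)=0$. By \eqref{eq:conservation} and $\sum_v b(v)\ge0$, this cannot hold for all nodes, so some node has closed. A neighbor of a closed node cannot still be in the loop, as it would have consumed $3T$ pulses on one port. By connectivity, all nodes close, and hence all complete the call.

No port receives $3T$ pulses before some node closes. The first node to close therefore does so with $k=2T$. By \cref{lem:drift}, all readings have been taken by then.

Now let the circuit be balanced, and consider the moment when some node takes its readings. By \cref{lem:drift}, every node has fired at least once, so all balances are non-negative. By \eqref{eq:conservation}, at most $\sum_u d(u)<N^2$ pulses are pending. Thus $\sigma(h)-\rho(h)$ differs from $\nu(h)$ by less than~$N^2$.

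Let $f=\nu-Mi$. By \eqref{eq:circuit} and \eqref{eq:net}, we have $f(h)=\psi(u)-\psi(v)$ for $\psi=k-M\varphi$. By \eqref{eq:div}, the values of $f$ at a node $u$ sum to $d(u)-c(u)-\pi(u)\le d(u)$. \Cref{lem:circuits}(a) gives $|f(h)|<N^2$. Altogether, $|\tilde\imath(h)-i(h)|<2N^2/M\le\eps$.
\end{proof}

\subparagraph*{Composing measurements.}
Our algorithms communicate only through calls of \Measure. Each algorithm is a sequence of calls, where calls on node-disjoint subgraphs may be listed in any order. Every node executes the calls that involve it in the listed order, and all participants of a call use the same parameters. A call uses exactly $3T$ pulses in each direction of each of its edges and inspects no others. By induction along the sequence, each call therefore consumes exactly its own pulses and behaves as it would in isolation. After its last call, a node has consumed all pulses that will ever be sent to it. \emph{Hence every such algorithm terminates quiescently.}

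\section{Computing in Networks With Bridges}
\label{sec:algorithms}

\subsection{Warm-up: Bounded IDs}
\label{sec:warmup}

Let $K$ be a connected subgraph, and let each of its nodes hold a \emph{payload} of a commonly known length $L$. The \emph{map} of an island of $K$ lists the IDs and payloads of its nodes, which of their ports are joined to each other, and which of their ports are on bridges of $K$. Given a number $U$, call a node \emph{named} if its ID is at most $U$. For later use, we allow some nodes to be unnamed.

\begin{lemma}\label{lem:survey}
There is a procedure $\Survey(U)$ on $K$ that sends $\poly(N,U,L)$ pulses and has the following effect. In each island of $K$ whose nodes are all named, every node learns the map of the island. All other nodes learn that their island has an unnamed node.
\end{lemma}
\begin{proof}
If $K$ is a single node, no communication is needed. Otherwise there are three steps, in which all measurements use $B=1$ and $\eps=1/(2N)$.

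\emph{Step 1: finding the bridges.} There is one measurement for each $(a,p)\in[U]\times[N]$. If a node has ID $a$ and a port numbered $p$ in $K$, it places a unit battery there. A node \emph{hears} $(a,p)$ if one of its readings exceeds $\eps$ in absolute value. By \cref{lem:circuits}(c), nobody hears $(a,p)$ if the port does not exist or is on a bridge. Otherwise, at least the two ends of its edge hear it. In particular, each named node learns which of its ports are on bridges.

\emph{Step 2: finding the neighbors.} There is one measurement for each $(a,p,a')\in[U]\times[N]\times[U]$ with $a\ne a'$. If a node $u$ has ID $a$ and a non-bridge port $h$ numbered $p$, it places a unit battery at $h$ and takes supply~$1$. If a node $v$ has ID $a'$ and heard $(a,p)$, it takes supply~$-1$. If $v$ acts, then so does $u$. Hence the total supply is non-negative and the call completes.

Only $v$ uses the readings, and only if it acted, in which case the circuit is balanced. Let $w$ be the head of $h$. The current is $\chi_h+i_{w\to v}$, since this function satisfies \eqref{eq:circuit}. If $w=v$, the current is $-1$ at $\bar h$ and zero at the other ports of $v$. If $w\ne v$, it is at least $-1+2\eps$ at each non-bridge port of $v$, by \cref{lem:circuits}(b). So a non-bridge port of $v$ reads less than $-1+\eps$ exactly if it is $\bar h$. After this step, a named node knows, for each of its non-bridge ports, either the ID and port number at the other end or that the neighbor is unnamed.

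\emph{Step 3: flooding.} Named nodes can now exchange bits over non-bridge edges. There is again one measurement for each $(a,p)$, in which the owner of that port places a unit battery exactly if it wants to send a~$1$. The receiver knows which measurement and which port to watch, and decodes the bit by \cref{lem:circuits}(c). Repeating this simulates synchronous rounds with messages of any fixed length. The named nodes flood their IDs, payloads, and findings for $N$ rounds, using messages padded to $\poly(N,\log U,L)$ bits. Each of them then knows its component in the graph of named nodes and non-bridge edges. This component is the whole island exactly if none of its non-bridge ports leads to an unnamed node.
\end{proof}

Without bridges, no bound on the IDs is needed. The next corollary is a version of known results~\cite{CCGS23,CCCDZ25} that composes with our measurements.

\begin{corollary}\label{cor:map}
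If $K$ has no bridges, there is a procedure \Map by which all nodes of $K$ learn the map of $K$, using $\poly(N,\maxID,L)$ pulses.
\end{corollary}
\begin{proof}
Run $\Survey(U)$ for $U=1,2,4,\dots$ until it yields the map. Since $K$ is a single island, this happens for all nodes at the same value of $U$.
\end{proof}

\begin{proof}[Proof of \cref{thm:odd}, parts 1 and 2]
Part 1 is $\Survey(U)$ on the whole network with $N=U$.

For part 2, run this survey first. Let $\delta(X)$ be the number of bridges incident to the island~$X$. The node with the smallest ID in $X$ takes the supply
\[
 2|X|+n\bigl(\delta(X)-2\bigr).
\]
Since the islands form a tree, the terms $\delta(X)-2$ sum to $-2$ over all islands, and to $-1$ over the islands on one side $A$ of a bridge. So the circuit is balanced, and the current leaving $A$ is $2|A|-n$. By assumption, this is a non-zero integer. One measurement with $B=2n^2$ and $\eps=1/2$ thus tells both ends of each bridge which side is larger. A second survey shares these findings within each island.

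Direct every bridge towards its larger side. The tree of islands then has a sink. It has only one, since two sinks would lie in two disjoint sets of more than $n/2$ nodes each. The node with the smallest ID in the sink outputs \leader, and all others output \nonleader.
\end{proof}

\subsection{Finding the Leaf Islands With Unbounded IDs}
\label{sec:findleaves}

In the presence of bridges, we cannot double $U$ until a survey succeeds, because different islands would stop at different times. We may use the IDs only inside subgraphs that are already known to have no bridges. \Cref{alg:leaves} grows such subgraphs.

It runs on a connected subgraph $H$ and maintains an edge set $F$, where both ends of each edge know whether the edge is in $F$. The connected components of $(V(H),F)$ are called \emph{clusters}. A port of $H$ is \emph{loose} if its edge is not in $F$, even if that edge has both ends in the same cluster.

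\begin{algorithm}[ht]
\caption{\FindLeaves on a Connected Subgraph $H$}\label{alg:leaves}
\begin{algorithmic}[1]
\State $F\gets\emptyset$
\For{$N^2$ iterations}
  \State each cluster runs \Map on its edges in $F$, with the lists of loose ports as payloads \label{line:map}
  \If{a cluster has an odd number $\ell\ge3$ of loose ports}
    \State it sorts them by ID and port number and gives them batteries $0,1,2,0,\dots,0$
  \EndIf
  \State run \Measure on $H$ with zero supplies, $B=2$, and $\eps=N^{-N}/2$
  \State add to $F$ every edge whose reading exceeds $\eps$ in absolute value
\EndFor
\State repeat \cref{line:map}; a cluster with exactly one loose port declares itself a leaf island
\end{algorithmic}
\end{algorithm}

By \cref{lem:circuits}(e), both ends of an edge add it to $F$ if its current is non-zero, and neither does otherwise. By \cref{lem:circuits}(d), $F$ is always a union of cycles. Hence clusters have no bridges, the calls of \Map are legitimate, and every cluster lies within one island of $H$. The key point is that leaf islands keep making progress.

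\begin{lemma}\label{lem:progress}
Let $X$ be a leaf island of $H$. If some edge of $X$ is outside $F$ at the start of an iteration, then the iteration adds such an edge to $F$.
\end{lemma}
\begin{proof}
Each cluster in $X$ has at least two loose ports. If there are several clusters in $X$, this is because $X$ has no bridge. If there is only one, an edge of $X$ outside $F$ provides them.

Let $\omega$ generate the multiplicative group of the field with four elements, so that $1+1=0$ and $1+\omega+\omega^2=0$. The batteries were chosen so that every cluster $Q$ with at least two loose ports satisfies
\begin{equation}\label{eq:four}
 \sum_{h\text{ loose port of }Q}\omega^{\beta(h)}=0 .
\end{equation}

Assume that no edge of $X$ outside $F$ carries a current. The bridge at $X$ carries none either, since all supplies are zero. So all loose ports in $X$ have current zero. Edges in $F$ have no batteries, and thus \cref{lem:circuits}(a), applied to each cluster in $X$, shows that the potential $\varphi$ is constant on that cluster. For each edge $uv$ of $X$ outside $F$, with $h=(u,uv)$, \eqref{eq:circuit} gives
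\begin{equation}\label{eq:match}
 \varphi(u)+\beta(h)=\varphi(v)+\beta(\bar h).
\end{equation}
As $X$ is connected, we may shift $\varphi$ so that it takes integer values on $X$.

Give each loose port $h$ at a node $u\in X$ the non-zero value $z(h)=\omega^{\varphi(u)+\beta(h)}$, and add up all these values. Grouping them by clusters, the sum is zero by \eqref{eq:four}. Grouping them by edges, the two ports of each edge of $X$ cancel by \eqref{eq:match}. What remains is the value at the single bridge port of $X$, which is not zero. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:leaves}
After \FindLeaves, each node knows whether it is in a leaf island of $H$ and, if so, which of its ports belong to that island. The procedure sends $N^{N+O(1)}+\poly(N,\maxID)$ pulses.
\end{corollary}
\begin{proof}
There are fewer than $N^2$ edges. By \cref{lem:progress}, each leaf island ends up with all its edges in $F$, and so it is a cluster with one loose port. Conversely, a cluster with one loose port has no bridge and is joined to the rest of $H$ by a single edge, so it is a leaf island. The cost follows from \cref{prop:measure,cor:map}.
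\end{proof}

\subsection{Informing the Other Side of a Bridge}
\label{sec:announce}

A leaf island now knows what it is, but the node across its bridge does not. We cannot send that node a message. Here we use the known topology, which tells the nodes how many of them play each role and thus lets them set up balanced circuits.

\begin{lemma}\label{lem:announce}
Let $J$ be a connected subgraph and $C$ a non-empty set of nodes of degree one in~$J$. Suppose that each node of $J$ knows its ports in $J$, whether it is in $C$, and the pair $(J,C)$ up to isomorphism. Then there is a procedure $\Announce(J,C)$, using $\poly(N)$ pulses, by which each node learns which of its ports in $J$ lead to $C$.
\end{lemma}
\begin{proof}
We maintain a set of \emph{candidate} ports, initially all ports of $J$. Both ends of an edge know which of its two ports are candidates. Let $R$ be the set of nodes outside $C$ that are the head of some candidate. Each node knows whether it is in $R$. While $R\ne\emptyset$, we do the following.

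Nodes in $R$ take supply $|C|$, and nodes in $C$ take supply $-|R|$. This circuit is balanced. Its fewer than $N^2$ current values cut $[0,1]$ into at most $N^2$ intervals. Let $\theta\in(0,1)$ be the midpoint of the first longest one, so that $\theta$ is at distance at least $1/(2N^2)$ from every current. We run \Measure with $B=N$ and $\eps=1/(2N^2)$, and discard every candidate $h$ with $i(h)<\theta$. Since $i(\bar h)=-i(h)$, both ends of the edge decide this correctly from their readings.

The sets of candidates, the sets $R$, and the thresholds depend only on $(J,C)$, and not on IDs, port numbers, or delays. Each node can therefore compute the number of iterations and all values of $|R|$ and $\theta$ in advance, on its own copy of $(J,C)$.

A port with its head in $C$ has current $|R|\ge1>\theta$, because that head has degree one. So it is never discarded. It remains to show that $R$ shrinks in each iteration. Let $A$ be the set of nodes of maximum potential. As some current is non-zero, $A$ does not contain all nodes. The currents leaving $A$ are positive, so $b(A)>0$, and $A$ contains a node $u\in R$. All ports with head $u$ have current at most $0<\theta$ and are discarded, so $u$ leaves $R$. After at most $N$ iterations, the candidates are exactly the ports that lead to $C$.
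\end{proof}

\subsection{Executing a Symmetric Strategy}
\label{sec:execute}

We now combine these procedures into \cref{alg:main}, with $N=n$. To keep them apart, we write $\hat G$ for the actual network and $G$ for the copy held by the nodes. In this subsection, $H_j$ refers to the peeling of $\hat G$. The nodes fix a symmetric strategy $s$ on $G$ and, for each type~$t$, an island $X_t$ of $G$ of that type.

\begin{algorithm}[ht]
\caption{Quiescently Terminating Execution of a Symmetric Strategy $s$}\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,1,\dots$ as long as $H_j$ has a bridge}
  \State run \FindLeaves on $H_j$
  \If{$H_{j+1}$ is not empty}
    \State $J\gets H_j$, with each leaf island reduced to the node holding its parent port
  \EndIf
  \State each leaf island of $H_j$ runs \Map, with inputs and recorded types as payloads \label{line:leafmap}
  \If{$H_{j+1}$ is not empty}
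    \For{each type $t$ of a leaf island of $H_j$, in a fixed order}
      \State $C\gets$ the nodes of $J$ that lie in leaf islands of type $t$
      \State run $\Announce(J,C)$, and record type $t$ at each port that leads to $C$
    \EndFor
  \EndIf
\EndFor
\State the central island, if any, runs \Map, with inputs and recorded types as payloads
\State each island $X$, of type $t$, picks an isomorphism $\hat G_X\to G_{X_t}$ and applies $s_{X_t}$ through it \label{line:output}
\end{algorithmic}
\end{algorithm}

A node skips all steps in which it has no part. In particular, it proceeds to \cref{line:output} after the iteration in which its island is peeled.

\begin{proposition}\label{prop:upper}
If $s$ solves $\Pi$, then \cref{alg:main} solves $\Pi$ and terminates quiescently after $n^{n+O(1)}+\poly(n,\maxID,\log|I|)$ pulses. If a bound $U\ge\maxID$ is known, the cost can be reduced to $\poly(n,U,\log|I|)$.
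\end{proposition}
\begin{proof}
We claim that, at the start of iteration $j$, each node knows whether it is in $H_j$. If it is, it knows its ports in $H_j$, and has recorded at each of its other ports the type of the child behind it. This is trivial for $j=0$.

Assume the claim for $j$. By \cref{cor:leaves}, the leaf islands of $H_j$ identify themselves. After \cref{line:leafmap}, each such island $X$ knows its own edges and inputs, its parent port, and the type behind each remaining port. From these it can build a copy of $\hat G_X$ in which its own nodes and ports are identified, and so it knows its type. Each pair $(J,C)$ is determined by $G$ up to isomorphism, as are all loop conditions. Thus \cref{lem:announce} applies and establishes the claim for $j+1$. The central island, if any, obtains a copy of its branch in the same way.

In \cref{line:output}, all nodes of $X$ hold the same copy of $\hat G_X$ and pick the same isomorphism, say the lexicographically first. Only its restriction to $S(X)$ is needed to compute the outputs. Let $\hat s_X$ be the rule that $X$ applies as a result. By construction, some isomorphism $\iota_X\colon\hat G_X\to G_{X_t}$ carries $\hat s_X$ to $s_{X_t}$.

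Different islands choose independently, so we must show that their choices fit together. We claim that, for every island $X$ of $\hat G$ and every island $Y$ of $G$ of the same type $t$, some isomorphism $g\colon\hat G_X\to G_Y$ carries $\hat s_Z$ to $s_{g(Z)}$ for \emph{all} islands $Z$ of $\hat G_X$. We use induction on the size of the branch. As $s$ is symmetric, some $\gamma\colon G_{X_t}\to G_Y$ carries $s_{X_t}$ to $s_Y$. Then $\gamma\circ\iota_X$ carries $\hat s_X$ to $s_Y$, and it maps each child of $X$ to a child of $Y$ of the same type. On the branch of each child, replace it by the isomorphism given by the induction hypothesis. Since parent ports are preserved, the result is again an isomorphism, which proves the claim.

Applying the claim to the top islands gives an isomorphism $\hat G\to G$ that carries all applied rules to $s$. Hence the output is legal.

There are at most $n$ iterations, and payloads have $O(n\log(n|I|))$ bits. The cost follows from \cref{cor:map,cor:leaves,lem:announce}. If $U$ is known, we replace \FindLeaves by $\Survey(U)$ on~$H_j$, which removes the only exponential term.
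\end{proof}

\section{Impossibility Beyond Symmetric Strategies}
\label{sec:lower}

In this section, we turn any deterministic algorithm into a symmetric strategy. We assume only that the nodes commit, so executions may be infinite. The proof cuts the bridges one at a time, from the leaves upwards. We first delay the pulses entering a branch so that its output does not depend on the outside. We then delay the pulses leaving it so that the outside does not depend on its input.

\begin{definition}[Machines and systems]
A \emph{machine} is a deterministic automaton with finitely many ports and possibly infinitely many states. It reacts to two kinds of events: a \emph{tick}, and the \emph{arrival} of a pulse at a port. In response, it may send finitely many pulses and may commit irrevocably to an output from a finite set. A \emph{party} is a finite family of machines with the same ports, one for each of its inputs. A \emph{system} is a tree with a party at each vertex.

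A \emph{run} on given inputs is a sequence of events in which pulses arrive only after being sent. It is \emph{fair} if each machine ticks infinitely often and each pulse arrives. A system is \emph{live} if all machines commit in every fair run, on all inputs.
\end{definition}

An island that executes an algorithm is a party. Its state consists of the states of its nodes and the list of pulses in transit on its own edges. The first event starts all its nodes, and a tick delivers the oldest internal pulse, if there is one. It commits once all its nodes have committed. Fair runs of the resulting system are executions of the algorithm.

\begin{lemma}\label{lem:pace}
For each machine $L$ with a single port, there are an output $o(L)$ and a machine $L^\circ$ with the following properties. The machine $L^\circ$ simulates $L$, except that it may hold arriving pulses back. If it ticks infinitely often, it passes every pulse on to $L$. It never commits to an output other than $o(L)$.
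\end{lemma}
\begin{proof}
For a state $q$ of $L$ and $\lambda\ge0$, let $q_\lambda$ be the state after $\lambda$ ticks, and let $q_\lambda^+$ be the state after $\lambda$ ticks followed by one arrival. Call $q$ \emph{decisive for $o$} if some $q_\lambda$ is committed to $o$, and \emph{decisive} if this holds for some $o$. Let $Z_o$ be the smallest set of states that contains
\begin{itemize}
\item every state that is decisive for $o$, and
\item every non-decisive state $q$ such that $q_\lambda^+\in Z_o$ for infinitely many $\lambda$.
\end{itemize}
By minimality, each member of $Z_o$ is of one of these two kinds. If the initial state lies in some $Z_o$, fix such an $o$ and set $o(L)=o$ and $Z=Z_o$. Otherwise, choose $o(L)$ arbitrarily and let $Z$ consist of the states that lie in no $Z_o$. In both cases, $Z$ contains the initial state, and every $q\in Z$ satisfies the following:
\begin{quote}
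$(*)$ Either $q$ is decisive for $o(L)$, or $q$ is not decisive and $q_\lambda^+\in Z$ for infinitely many~$\lambda$.
\end{quote}
In the second case, this holds because each of the finitely many sets $Z_o$ contains $q_\lambda^+$ for only finitely many $\lambda$.

At each tick, $L^\circ$ ticks $L$. If it holds a pulse, it then passes one on, provided that $L$ has already committed or that the arrival takes $L$ to a state in $Z$. Up to and including the moment of commitment, the state of $L$ is therefore always $q_\lambda$ for some $q\in Z$. By $(*)$, it can only commit to $o(L)$, and no pulse is held forever.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let a system $\mathcal S$ have a leaf party with machines $(L_\alpha)_\alpha$ and neighbor $X$. Using only these two parties, one can construct a party $X'$ with the inputs, outputs, and remaining ports of $X$ such that the following holds. Let $\mathcal S'$ arise by deleting the leaf and replacing $X$ with~$X'$. If $\mathcal S$ is live, then so is $\mathcal S'$. Moreover, if a fair run of $\mathcal S'$ on inputs $x$ then gives outputs~$y$, then for \emph{every} $\alpha$ some fair run of $\mathcal S$ on $(x,\alpha)$ gives $(y,o(L_\alpha))$.
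\end{lemma}
\begin{proof}
The party $X'$ simulates $X$ together with the machines $L_\alpha^\circ$ for all $\alpha$, and commits as $X$ does. Each pulse that $X$ sends to the leaf is handed to all of these machines. A tick of $X'$ ticks all simulated machines. After that, if \emph{every} $L^\circ_\alpha$ has sent more pulses than $X$ has received from the leaf, then $X$ receives one more. For each $\alpha$, forgetting the other copies of the leaf turns a run of $\mathcal S'$ into a run of $\mathcal S$ in which the leaf has input $\alpha$.

Consider a fair run of $\mathcal S'$. Let $\alpha^*$ minimize the total number of pulses, finite or infinite, that $L^\circ_{\alpha}$ sends in it. All pulses of $L^\circ_{\alpha^*}$ reach $X$, so the run of $\mathcal S$ for $\alpha^*$ is fair. Hence all parties of $\mathcal S'$ commit, say to $y$.

Now take any $\alpha$. Stop the corresponding run of $\mathcal S$ once $y$ has been committed, and continue it fairly, with $L_\alpha^\circ$ still deciding when $L_\alpha$ receives its pulses. Since $\mathcal S$ is live, $L_\alpha$ commits. By \cref{lem:pace}, its output is $o(L_\alpha)$.
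\end{proof}

Call a branch or a network \emph{labeled} if it comes with IDs and port numbers.

\begin{corollary}\label{cor:rules}
Fix a deterministic algorithm. One can assign to each labeled branch $G_X$ a rule $r_X$ for $X$, depending on this labeled branch alone, such that the following holds. If the algorithm solves $\Pi$ with irrevocable outputs on a labeled network, then the rules assigned to its branches form a strategy that solves $\Pi$.
\end{corollary}
\begin{proof}
Recursively define a party for each labeled branch $G_X$. Start with the party of the island $X$, and absorb the parties of its children's branches by \cref{lem:absorb}, in the order of their smallest IDs. Let $(L_\alpha)_\alpha$ be the result, where $\alpha\in I^{S(X)}$. If $X$ has a parent port, set $r_X(\alpha)=o(L_\alpha)$. If $X$ is central, let $r_X(\alpha)$ be the output that $L_\alpha$ reaches by ticking, or an arbitrary value if there is none.

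Suppose that the algorithm solves $\Pi$ on a labeled network, and fix an input. The system of its islands is live, so the system that remains after absorbing all but the top islands is live too. This system has a fair run in which each top island follows its rule. For a central island this is immediate. For two top islands, let both receive their pulses as in \cref{lem:pace}. Undoing the absorptions one by one, \cref{lem:absorb} yields an execution of the algorithm on the given input in which every island follows its rule. The output of this execution is legal.
\end{proof}

It remains to choose the IDs so that isomorphic branches receive the same rule.

\begin{proposition}\label{prop:lower}
If a deterministic algorithm solves $\Pi$ on $G$ with irrevocable outputs for all IDs and port numberings, then a symmetric strategy solves $\Pi$.
\end{proposition}
\begin{proof}
For each type $t$ with a parent port, fix a branch $G_{X_t}$ of that type. We construct an infinite \emph{pool} of labelings of $G_{X_t}$ such that
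\begin{enumerate}
\item their ID sets are pairwise disjoint,
\item in each of them, the branch of every child is a member of the pool of its type, and
\item \cref{cor:rules} assigns the same rule to all of them.
\end{enumerate}
We treat the types in order of size. A finite set of IDs meets only finitely many members of any earlier pool. We can therefore assemble infinitely many labelings with the first two properties, one after another, from disjoint members of earlier pools and from fresh IDs for~$X_t$. There are only finitely many rules for $X_t$, so infinitely many of these labelings receive the same one. They form the pool.

Finally, label $G$ in the same way, using disjoint pool members and, if there is a central island, fresh IDs for it. The branch of every non-central island is then a member of the pool of its type. The strategy given by \cref{cor:rules} solves $\Pi$, and it is symmetric by the third property.
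\end{proof}

We can now complete the proofs of our main results.

\Taskthm*
\begin{proof}
\Cref{prop:upper} shows that (1) implies (2), which trivially implies (3). \Cref{prop:lower} shows that (3) implies~(1).
\end{proof}

\LEthm*
\begin{proof}
By \cref{thm:tasks}, it suffices to determine when a symmetric strategy selects exactly one node.

If $G$ is symmetric about an edge, an automorphism exchanges the two sides of that edge. Automorphisms preserve the peeling, so this one maps each island to a different island of the same type. A symmetric strategy that selects a node therefore selects at least two.

Otherwise, we claim that a top island $X$ shares its type with no other island. This is clear for a central island. If there are two top islands, their branches are not isomorphic, by assumption. All other islands are peeled in earlier steps. The step in which an island is peeled equals the height of the tree of islands in its branch, so it is determined by the type. This proves the claim. The strategy that selects one node of $X$ and no other node is thus symmetric.
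\end{proof}

\begin{proof}[Proof of \cref{thm:odd}, part 3]
Take three labeled paths with $n/2$ nodes each, with disjoint IDs from $[U]$ and a dangling port at one end. Any two of them can be joined into an $n$-node path, in which they are the branches of the top islands. Given an algorithm, the rules of \cref{cor:rules} select a fixed number of leaders in each of the three. If the algorithm were correct, any two of these three integers would sum to~$1$, which is impossible.
\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

We have determined which finite tasks can be solved deterministically with pulses on a known network with unique IDs. Bridges impose two restrictions and no others: islands must act on their own inputs, and isomorphic branches must act alike. In particular, a leader can be elected on every graph that is not symmetric about an edge.

Without a bound on the IDs, our algorithm sends exponentially many pulses, solely because \FindLeaves tests currents for being exactly zero. We do not know whether $\poly(n,\maxID)$ pulses suffice. We also do not know whether the election for odd $n$ is possible without a bound on the IDs. More broadly, it would be interesting to characterize the solvable tasks when the nodes know only a family of possible topologies, or when they may use randomness and err with small probability.

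\begin{thebibliography}{99}

\bibitem{Angluin80}
D.~Angluin.
Local and global properties in networks of processors.
In \emph{STOC}, 1980.

\bibitem{BN07}
M.~Baker and S.~Norine.
Riemann--Roch and Abel--Jacobi theory on a finite graph.
\emph{Advances in Mathematics}, 215(2), 2007.

\bibitem{BBN18}
L.~Becchetti, V.~Bonifaci, and E.~Natale.
Pooling or sampling: Collective dynamics for electrical flow estimation.
In \emph{AAMAS}, 2018. arXiv:1804.06127.

\bibitem{BLS91}
A.~Bj\"orner, L.~Lov\'asz, and P.~W. Shor.
Chip-firing games on graphs.
\emph{European Journal of Combinatorics}, 12(4), 1991.

\bibitem{CCGS23}
K.~Censor-Hillel, S.~Cohen, R.~Gelles, and G.~Sela.
Distributed computations in fully-defective networks.
\emph{Distributed Computing}, 36, 2023.

\bibitem{CGH19}
K.~Censor-Hillel, R.~Gelles, and B.~Haeupler.
Making asynchronous distributed computations robust to noise.
\emph{Distributed Computing}, 32, 2019.

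\bibitem{CCCDZ25}
J.~Chalopin, Y.-J. Chang, L.~Chen, G.~A. Di~Luna, and H.~Zhou.
Content-oblivious leader election in 2-edge-connected networks.
In \emph{DISC}, 2025. arXiv:2507.08348.

\bibitem{CCCDZ25b}
J.~Chalopin, Y.-J. Chang, L.~Chen, G.~A. Di~Luna, and H.~Zhou.
Non-uniform content-oblivious leader election on oriented asynchronous rings.
arXiv:2509.19187, 2025.

\bibitem{CCDZ26}
J.~Chalopin, Y.-J. Chang, G.~A. Di~Luna, and H.~Zhou.
Efficient counting and simulation in content-oblivious rings.
arXiv:2603.28260, 2026.

\bibitem{CCZ26}
Y.-J. Chang, L.~Chen, and H.~Zhou.
Beyond 2-edge-connectivity: Algorithms and impossibility for content-oblivious leader election.
In \emph{ITCS}, 2026. Theorem numbers refer to arXiv:2511.23297.

\bibitem{FGGN24}
F.~Frei, R.~Gelles, A.~Ghazy, and A.~Nolin.
Content-oblivious leader election on rings.
In \emph{DISC}, 2024. arXiv:2405.03646.

\bibitem{FGGN26}
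F.~Frei, R.~Gelles, A.~Ghazy, and A.~Nolin.
Composable content-oblivious leader election on Eulerian graphs.
arXiv:2612.04090, 2026.

\bibitem{PT11}
D.~Pritchard and R.~Thurimella.
Fast computation of small cuts via cycle space sampling.
\emph{ACM Transactions on Algorithms}, 7(4), 2011.

\bibitem{Propp10}
J.~Propp.
Discrete analogue computing with rotor-routers.
arXiv:1007.2389, 2010.

\bibitem{Tardos88}
G.~Tardos.
Polynomial bound for a chip firing game on graphs.
\emph{SIAM Journal on Discrete Mathematics}, 1(3), 1988.

\bibitem{Tutte54}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canadian Journal of Mathematics}, 6, 1954.

\bibitem{YK96}
M.~Yamashita and T.~Kameda.
Computing on anonymous networks, Part~I: Characterizing the solvable cases.
\emph{IEEE Transactions on Parallel and Distributed Systems}, 7(1), 1996.

\end{thebibliography}

\appendix

\section{Anonymous Networks}
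\label{sec:anonymous}

Suppose that the nodes have no IDs, but have independent sources of randomness. Chang, Chen, and Zhou~\cite[Thm.~1.4]{CCZ26} proved that, on a known graph that is symmetric about an edge, no terminating election succeeds with probability greater than $1/2$. On all other graphs, the success probability can be brought close to one at polynomial cost.

\begin{corollary}
Fix a positive integer $c$. Suppose that the nodes of an anonymous connected network either know its topology, which is not symmetric about an edge, or know its size $n$, which is odd. Then there is a randomized content-oblivious algorithm that, with probability at least $1-n^{-c}$, elects a leader and terminates quiescently after $\poly(n)$ pulses.
\end{corollary}
\begin{proof}
Each node draws an ID uniformly from $[U]$, where $U=n^{c+2}$. The IDs are distinct except with probability at most $\binom n2/U<n^{-c}$. If they are distinct, \cref{prop:upper} with the bound $U$ handles the first case, and \cref{thm:odd} handles the second.
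\end{proof}

\end{document}
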